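\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\LAPCS}{LAPCS}
\newcommand{\LP}{\mathrm{LP}}

\title{Tight approximation thresholds for Longest Arc-Preserving Common Subsequence with crossing arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longest Arc-Preserving Common Subsequence (LAPCS) is a standard formulation of the problem of comparing two RNA molecules together with their base pairs. When base pairs may cross, as they do in pseudoknots, the known bounds date from 2000: there is a simple $1/2$-approximation, and the problem is MAX SNP-hard.

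We prove that $1/2$ is optimal unless $\mathrm{P}=\mathrm{NP}$. This holds even over a one-letter alphabet, and even when one input is promised to be contained in the other. If only one input has crossing arcs, the threshold moves to $3/4$: we give a deterministic quasi-polynomial-time $3/4$-approximation, and show that every larger constant is NP-hard.
\end{abstract}

\section{Introduction}

An RNA molecule is described by a string of bases and a set of \emph{arcs}, each joining two positions whose bases are paired. To compare two such objects, Evans~\cite{Eva99} introduced the longest arc-preserving common subsequence (LAPCS). This is a longest common subsequence subject to one extra rule: two retained positions are joined by an arc in the first input exactly when their partners are joined in the second.

The difficulty of the problem depends on the shape of the arcs. An input is called \emph{crossing} if the only restriction is that no two arcs share an endpoint. It is \emph{nested} if, in addition, no two arcs cross. It is a \emph{chain} if, further, no arc lies under another, and it is \emph{plain} if it has no arcs. Each class contains the next. Nested inputs model secondary structures, and crossing inputs are needed for pseudoknots.

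For exact computation the picture is well understood. Evans~\cite{Eva99} proved NP-hardness for one crossing and one plain input, and Lin, Chen, Jiang and Wen~\cite{LCJW02} proved it for two nested inputs. A nested input can be compared with a chain in polynomial time~\cite{JLMZ04}. With crossing arcs, it is NP-hard even to decide whether one input is contained in the other~\cite{Eva99,BFRV05}.

For approximation, a wide gap has remained. Jiang, Lin, Ma and Zhang~\cite{JLMZ04} gave a $1/2$-approximation for two crossing inputs: compute an ordinary longest common subsequence, observe that the violations of the arc rule form a bipartite graph, and keep its larger side. They also proved MAX SNP-hardness, already when the second input is plain. Better ratios are known when matches are confined to short fragments or to a narrow diagonal band~\cite{LCJW02}. To our knowledge, neither bound of~\cite{JLMZ04} has been improved for general inputs.

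Our main result closes this gap.

\begin{theorem}[Two crossing inputs: $1/2$ is optimal]\label{thm:half}
Fix $\epsilon>0$. Given crossing sequences $A,B$ over a one-letter alphabet, with $|A|=n$, it is NP-hard to distinguish
\[
\LAPCS(A,B)=n \qquad\text{from}\qquad \LAPCS(A,B)\le (1/2+\epsilon)n .
\]
\end{theorem}

\begin{remark*}
The theorem extends to every larger alphabet, including the four RNA bases. In our instances, a solution of size $n/2$ is obtained by matching left ends of arcs to left ends of arcs, so that no arc survives at all.
\end{remark*}

The hardness needs crossings in both inputs.

\begin{theorem}[One crossing input: the threshold is $3/4$]\label{thm:threequarters}\hfill
\begin{enumerate}
\item For every $\epsilon>0$ there is a fixed alphabet over which it is NP-hard to approximate $\LAPCS(A,B)$ within $3/4+\epsilon$, where $A$ is crossing and $B$ is plain.
\item Over any alphabet, given a crossing sequence $A$ of length $n$ and a nested sequence $B$ of length $m$, a deterministic algorithm finds a solution of size at least $\frac34\LAPCS(A,B)$ in time $(n+m)^{O(\log m)}$.
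\end{enumerate}
\end{theorem}

\begin{corollary}[Classification]
Assume that NP does not have quasi-polynomial-time algorithms, and let the first input be crossing. The best constant ratio achievable in quasi-polynomial time is exactly $1/2$ if the second input is crossing, and exactly $3/4$ if it is nested, a chain, or plain.
\end{corollary}

For two crossing inputs the optimal algorithm runs in polynomial time. For the other three cases, we leave open whether polynomial time suffices to reach $3/4$, or any constant above $1/2$.

\subsubsection*{Technical preview}
Both lower bounds start from Label Cover. The input $A$ lists the constraints, and $B$ lists the ways to label their endpoints.
\begin{itemize}
\item A position can carry only one arc, so a vertex has to be represented by many positions, and all of them should receive the same label. We cannot enforce this exactly. Instead we sort $B$ by label, so the label can only increase as we scan the positions of a vertex. After we repeat the instance many times, almost every repetition uses a single labeling.
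\item To remove the letters, we replace each arc by a bundle of arcs arranged as a permutation. The permutations come from a code in which no two share a long pattern. An alignment brings only linearly many pairs of bundles into contact, so accidental agreements contribute little.
\item When $B$ is nested, its arcs can be enforced by dynamic programming over a tree of logarithmic depth. We solve a linear program over this tree and round it from the root down, as Gupta, Talwar and Witmer~\cite{GTW13} and Lee, Nagarajan and Shen~\cite{LNS16} do for cut problems. An arc of $A$ has no fixed location in the tree. However, the order of the strings forces its two ends to separate at no more than one node of the sampled solution. Below that node they are independent, which limits the loss to a quarter.
\end{itemize}

\section{Preliminaries}

An \emph{alignment} of $A$ and $B$ is a set $M$ of pairs $(i,j)$ with $A_i=B_j$ that can be listed so that both coordinates strictly increase. It is \emph{arc-preserving} if for all $(i,j),(i',j')\in M$,
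\[
\{i,i'\}\text{ is an arc of }A\quad\Longleftrightarrow\quad\{j,j'\}\text{ is an arc of }B .
\]
We write $\LAPCS(A,B)$ for the largest size of an arc-preserving alignment.

\begin{fact}\label{fact:blocks}
Cut $A$ into $p$ intervals and $B$ into $q$ intervals. Any alignment has matches between at most $p+q$ pairs of intervals.
\end{fact}
\begin{proof}
List the matches in order. Whenever the pair of intervals changes, the sum of their two indices increases.
\end{proof}

An instance of \emph{Label Cover} consists of a bipartite graph with sides $U,W$ and edge set $E$, a label set $[R]$, and a map $\pi_e:[R]\to[R]$ for each edge. A labeling $L:U\cup W\to[R]$ satisfies $e=(u,w)$ if $\pi_e(L(u))=L(w)$. We use the following consequence of the PCP theorem and parallel repetition.

\begin{fact}[\cite{AS98,ALMSS98,Raz98}]\label{fact:lc}
For every $\delta>0$ there is $R$ such that it is NP-hard to distinguish the following two cases for instances with label set $[R]$.
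\begin{description}
\item[YES] Some labeling satisfies every edge.
\item[NO] Every labeling satisfies at most $\delta|E|$ edges.
\end{description}
\end{fact}

We fix an order on $E$, and an order on the vertices in which $U$ precedes $W$.

\subsubsection*{Parameters $\delta,R,T,s$}
Both reductions use the following constants, which depend only on $\epsilon$.
\begin{description}
\item[$\delta$] The soundness of Label Cover. We take $\delta=\epsilon/2$, assuming as we may that $\epsilon<1/4$.
\item[$R$] The number of labels given by Fact~\ref{fact:lc}.
\item[$T$] The number of repetitions of the instance, which we call \emph{rounds}. We take $T=\lceil 2R/\delta\rceil$.
\item[$s$] Distinct codewords will agree on less than a $1/s$ fraction of their length. We take $s=\lceil 2(R+1)/\delta\rceil$.
\end{description}

\subsubsection*{Subroutines}
Two permutations $\rho,\rho'$ have a \emph{common pattern} of length $k$ if there are $i_1<\dots<i_k$ and $j_1<\dots<j_k$ such that $\rho(i_a)<\rho(i_b)$ exactly when $\rho'(j_a)<\rho'(j_b)$. We need two greedy codes. The first is the usual greedy construction of deletion codes (see~\cite{SZ99}), and the second is its analogue for permutations.

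\begin{lemma}[Greedy codes]\label{lem:codes}
Fix $s$. Given $N\ge2$, each of the following can be computed deterministically in time polynomial in $N$.
\begin{enumerate}
\item[(a)] An integer $\ell$ divisible by $s$, and $N$ words of length $\ell$ over $2\cdot4^s$ letters, no two of which have a common subsequence of length $\ell/s$.
\item[(b)] An integer $\ell$ divisible by $s$, and $N$ permutations of $[\ell]$, no two of which have a common pattern of length $\ell/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts $\ell=sk$. We scan all candidates and keep each one that is compatible with those already kept.

For (a), let $q=2\cdot4^s$ and $k=\lceil\log_2N\rceil$. A kept word rules out at most
$\binom{\ell}{k}^2q^{\ell-k}\le 4^\ell q^{\ell-k}\le q^\ell/N$
candidates, counting itself. So we keep at least $N$ words. There are $q^\ell=N^{O(1)}$ candidates.

For (b), let $k$ be the least positive integer with $k!\ge4^{sk}N$. A kept permutation rules out at most
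$\binom{\ell}{k}^2\ell!/k!\le \ell!/N$
candidates, so again we keep at least $N$. Since $k!\ge(2\cdot4^s)^k$ for all large $k$, we have $k=O(\log N)$. By minimality, $k!\le k\,4^{sk}N=N^{O(1)}$. Hence there are $\ell!\le s^\ell(k!)^s=N^{O(1)}$ candidates.

Compatibility can be tested by trying at most $4^\ell=N^{O(1)}$ pairs of subsets.
\end{proof}

\section{Reducing to one labeling per round}

In both reductions, a solution gives each vertex a sequence of \emph{marks}. Every mark has a round in $[T]$ and a label in $[R]$. The order of $A$ makes the rounds nondecreasing, and the order of $B$ does the same for the labels. The next lemma shows that this is almost as good as having one label per vertex.

\begin{lemma}[Decoding the rounds]\label{lem:rounds}
Consider a NO instance. Suppose that each vertex has a sequence of marks along which both rounds and labels are nondecreasing. Then there are labelings $L_1,\dots,L_T$ such that all but at most $2\delta T|E|$ pairs $(t,e)\in[T]\times E$ have both of the following properties.
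\begin{enumerate}
\item For each endpoint $v$ of $e$, every mark of $v$ in round $t$ has label $L_t(v)$.
\item The labeling $L_t$ does not satisfy $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $v$ \emph{mixed} in round $t$ if two of its marks in that round have different labels. The label then increases between two consecutive marks of that round. So each vertex is mixed in at most $R-1$ rounds.

If $v$ has a mark in round $t$ and is not mixed, let $L_t(v)$ be the label of that mark. Otherwise choose $L_t(v)$ arbitrarily. The first property fails for at most
\[
\sum_v(R-1)\deg(v)\le2R|E|\le\delta T|E|
\]
pairs. The second fails for at most $\delta|E|$ edges in each round.
\end{proof}

\section{Two crossing sequences}

In this section we prove Theorem~\ref{thm:half}. We first build an instance whose arcs carry types, and then encode the types by the shape of the arcs.

\subsection*{Step 1: Typed arcs}

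Let $N=T|E|$. A \emph{type} is a pair $(t,e)\in[T]\times E$. For each type $(t,e)$ with $e=(u,w)$, we create the following arcs of that type.
\begin{description}
\item[In $A$:] one arc, joining the positions $(u,t,e)$ and $(w,t,e)$.
\item[In $B$:] one arc for each $a\in[R]$, joining the positions $(u,a,t,e,a)$ and $(w,\pi_e(a),t,e,a)$.
\end{description}
In each sequence the positions are ordered lexicographically. The second coordinate of a position of $B$ is its \emph{label}. Thus $A$ has $N$ arcs, $B$ has $RN$ arcs, and every position lies on exactly one arc. Left ends belong to vertices of $U$ and right ends to vertices of $W$.

A set of arcs of $A$ \emph{embeds} if there is a strictly increasing map from their endpoints into $B$ that sends each of them to an arc of the same type.

\begin{lemma}[Gap for typed arcs]\label{lem:typed}
In the YES case, all $N$ arcs of $A$ embed. In the NO case, every set that embeds has at most $2\delta N$ arcs.
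\end{lemma}
\begin{proof}
Suppose that $L$ satisfies every edge. Send the arc of type $(t,e)$, where $e=(u,w)$, to the arc of that type with $a=L(u)$. All images belonging to a vertex $v$ have label $L(v)$, so $B$ orders them by $(t,e)$, just as $A$ does. The map is therefore strictly increasing.

Now take any embedding in a NO instance. A mapped position $(v,t,e)$ is sent to a position of the same vertex $v$. Give $v$ a mark whose round is $t$ and whose label is the label of the image. Read from left to right, these marks satisfy the hypothesis of Lemma~\ref{lem:rounds}.

If the arc of type $(t,e)$ is mapped, its two ends receive labels $a$ and $\pi_e(a)$ for some $a$. If $(t,e)$ also has the first property of that lemma, then $L_t$ satisfies $e$. So every mapped arc corresponds to one of the at most $2\delta N$ exceptional pairs.
\end{proof}

\subsection*{Step 2: Removing the types}

Use Lemma~\ref{lem:codes}(b) to assign a permutation $\rho_\theta$ of $[\ell]$ to each of the $N$ types $\theta$. Replace every position of $A$ and $B$ by a \emph{block} of $\ell$ positions. Replace an arc of type $\theta$ by a \emph{bundle} of $\ell$ arcs, joining the $k$th position of its left block to the $\rho_\theta(k)$th position of its right block, for $k\in[\ell]$. Write the same letter at every position.

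The resulting sequences $A^*,B^*$ are crossing and are computed in polynomial time. The length of $A^*$ is $n=2N\ell$.

\paragraph{The YES case.}
Map each block of $A^*$, position by position, to the block prescribed by Lemma~\ref{lem:typed}. Bundles of the same type are identical, so every arc of $A^*$ goes to an arc of $B^*$. Each image position is thus joined to the image of its own partner, and it lies on no other arc. The alignment is arc-preserving and has size $n$.

\paragraph{The NO case.}
Let $M$ be an arc-preserving alignment of $A^*$ and $B^*$. Let $K$ be the number of arcs of $A^*$ that have both ends matched. The $N\ell$ arcs of $A^*$ partition its positions, so
\begin{equation}\label{eq:size}
|M|\le N\ell+K .
\end{equation}
Each of these $K$ arcs is sent to an arc of $B^*$, left end to left end. Say that a bundle of $A^*$ \emph{meets} a bundle of $B^*$ if one of its arcs is sent to an arc of the latter. We count the arcs according to whether the two bundles have the same type.

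\emph{Different types.} The arcs sent from one bundle to another form a common pattern of their permutations. So each pair of different types accounts for fewer than $\ell/s$ arcs. When two bundles meet, $M$ has a match between their left blocks. By Fact~\ref{fact:blocks}, at most $2N+2RN$ pairs of bundles meet. The total contribution is at most
\[
2(R+1)N\ell/s\le\delta N\ell .
\]

\emph{Equal types.} For each bundle of $A^*$ that meets some bundle of its own type, choose one such partner. Map its left and right blocks to the left and right blocks of that partner. This map is nondecreasing, because $M$ has a match between each block and its image. It is injective, because two distinct blocks of $A^*$ differ in type or in side, and the map preserves both. Hence it is an embedding of typed arcs. By Lemma~\ref{lem:typed}, at most $2\delta N$ bundles were chosen, and they contain at most $2\delta N\ell$ arcs.

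Altogether $K\le3\delta N\ell$. By Eq.~\eqref{eq:size},
\[
|M|\le(1+3\delta)N\ell=(1/2+3\delta/2)\,n\le(1/2+\epsilon)\,n .
\]
This proves Theorem~\ref{thm:half}. \qed

\section{One crossing sequence}

We now prove the two parts of Theorem~\ref{thm:threequarters}.

\subsection*{Part 1: Hardness above $3/4$}

If $B$ is plain, an alignment is arc-preserving exactly when it uses at most one end of each arc of $A$. This is a covering problem. We combine Lemma~\ref{lem:rounds} with the standard hypercube partition system from the hardness of set cover and maximum coverage~\cite{LY94,Fei98}.

Let $N=T|E|2^R$. For every round $t$, edge $e=(u,w)$ and vector $z\in\{0,1\}^R$, the sequence $A$ has two positions $(u,t,e,z)$ and $(w,t,e,z)$ joined by an arc. Order the positions lexicographically, and give each position its own letter.

For a vertex $v$ and a label $a$, let $B_{v,a}$ be the subsequence of $A$ formed by the letters $(v,t,e,z)$ such that
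\[
\begin{cases}
z_{\pi_e(a)}=1 & \text{if } v\in U,\\
z_a=0 & \text{if } v\in W.
\end{cases}
\]
Let $B$ be the concatenation of the words $B_{v,a}$ in lexicographic order of $(v,a)$, with no arcs. Then $|A|=2N$ and $|B|=RN$. An alignment \emph{touches} an arc of $A$ if it uses at least one of its ends.

\begin{lemma}[Gap for a plain second input]\label{lem:plain}
In the YES case, $\LAPCS(A,B)=N$. In the NO case, every alignment, arc-preserving or not, touches at most $(3/4+\delta/2)N$ arcs.
\end{lemma}
\begin{proof}
Suppose that $L$ satisfies every edge, and match the whole word $B_{v,L(v)}$ for each $v$. For $e=(u,w)$ we have $\pi_e(L(u))=L(w)$. The arc indexed by $(t,e,z)$ therefore has only its left end matched if $z_{L(w)}=1$, and only its right end matched otherwise. This gives an arc-preserving alignment of size $N$, the largest possible.

Now take any alignment in a NO instance. If $(v,t,e,z)$ is matched inside $B_{v,a}$, give $v$ a mark with round $t$ and label $a$. Apply Lemma~\ref{lem:rounds}, and let $(t,e)$, with $e=(u,w)$, have both of its properties. The coordinates $b=\pi_e(L_t(u))$ and $b'=L_t(w)$ are distinct. A quarter of the vectors $z$ have $z_b=0$ and $z_{b'}=1$, and for these neither end of the arc is matched. So at least $(1-2\delta)N/4$ arcs are untouched.
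\end{proof}

To make the alphabet fixed, replace the $2N$ letters by distinct codewords from Lemma~\ref{lem:codes}(a), each of length $\ell$. Replace each arc by a bundle of $\ell$ arcs, joining the $k$th positions of the two blocks for $k\in[\ell]$. In the YES case we obtain an arc-preserving alignment of size $N\ell$.

In the NO case, consider an arc-preserving alignment of the new sequences. By Fact~\ref{fact:blocks}, matches between blocks that encode different letters number at most $(R+2)N\ell/s\le\delta N\ell$.

For each block of the first sequence that has a match in a block encoding the same letter, choose one such partner. The letters of $A$ are distinct, so the partners are distinct and occur in the right order. These choices form an alignment of $A$ and $B$. Every match between equal-letter blocks lies in a bundle touched by this alignment. Each bundle contains at most $\ell$ matched positions, because the second sequence is plain. By Lemma~\ref{lem:plain}, the total number of matches is at most
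\[
(3/4+\delta/2)N\ell+\delta N\ell<(3/4+\epsilon)N\ell .
\]
This proves the first part. \qed

\subsection*{Part 2: A $3/4$-approximation}

Let $A$ be crossing of length $n$, and let $B$ be nested of length $m$. Let $G$ be the graph on $[m]$ whose edges are the pairs $\{j,j+1\}$ and the arcs of $B$.

\begin{fact}\label{fact:tree}
In polynomial time we can construct a rooted tree on $[m]$, of depth $O(\log m)$, such that every edge of $G$ joins a vertex to one of its ancestors.
\end{fact}
\begin{proof}
The graph $G$ is connected and outerplanar, so it has treewidth at most two. By the separator theorem for bounded treewidth~\cite{RS86}, every subgraph with $r$ vertices has a set of at most three vertices whose removal leaves components of size at most $r/2$. Find a nonempty such set by exhaustive search and place its vertices on a path starting at the root. Recurse on the components, attaching their trees to the last vertex of this path.
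\end{proof}

Fix this tree. The \emph{root path} of $j$ consists of $j$ and its ancestors.

\subsubsection*{Records}

A \emph{state} for position $j$ of $B$ is a pair $(x_j,\mu_j)\in\{0,\dots,n\}\times\{0,1\}$. The bit $\mu_j$ says whether $j$ is matched. The number $x_j$ says how far the alignment has advanced in $A$.

\begin{definition}[Records]\label{def:record}
An assignment of states to a set $D\subseteq[m]$ is \emph{consistent} if the following hold for all $j,j'\in D$.
\begin{enumerate}
\item[(i)] If $\mu_j=1$, then $x_j\ge1$ and $A_{x_j}=B_j$.
\item[(ii)] If $j<j'$, then $x_j+\mu_{j'}\le x_{j'}$.
\item[(iii)] If $j\ne j'$ and $\mu_j=\mu_{j'}=1$, then $\{x_j,x_{j'}\}$ is an arc of $A$ exactly when $\{j,j'\}$ is an arc of $B$.
\end{enumerate}
A \emph{record at $j$} is a consistent assignment to the root path of $j$. It \emph{uses} $i$ if the state of $j$ itself is $(i,1)$. We write $\omega\succ\nu$ if $\omega$ is a record at a proper descendant of the node of $\nu$, and extends $\nu$.
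\end{definition}

There are at most $m(2n+2)^{O(\log m)}$ records. The next lemma says that a record determines the only subtree below it in which a given position of $A$ can be matched.

\begin{lemma}[Each position goes to one child]\label{lem:child}
Let $\nu$ be a record at $c$, and let $i\in[n]$. All records $\omega\succ\nu$ that use $i$ lie in the subtree of a single child of $c$.
\end{lemma}
\begin{proof}
Suppose that such records $\omega,\omega'$ are at positions $j<j'$ in different child subtrees $D,D'$. Let $p$ be the least position greater than $j$ that is not in $D$. Then $p\le j'$ and $p-1\in D$.

Since $\{p-1,p\}$ is an edge of $G$ and $p\notin D$, the position $p$ is on the root path of $c$. In particular $j<p<j'$, and both records inherit the value $x_p$ from $\nu$. Condition (ii) gives $i\le x_p$ in $\omega$ and $x_p+1\le i$ in $\omega'$, a contradiction.
\end{proof}

Say that $\nu$ \emph{splits} an arc $\{i,i'\}$ of $A$ if both $i$ and $i'$ are used by records $\succ\nu$, and the children that Lemma~\ref{lem:child} assigns to them are different.

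\begin{lemma}[An arc is split only once]\label{lem:once}
Let $\{i,i'\}$ be an arc of $A$, and let $\omega$ use $i$. At most one record $\nu\prec\omega$ splits $\{i,i'\}$.
\end{lemma}
\begin{proof}
Suppose that $\nu\prec\nu'\prec\omega$ and that both $\nu$ and $\nu'$ split the arc. Some record $\omega'\succ\nu'$ uses $i'$. Both $\omega$ and $\omega'$ extend $\nu$, and both lie in the child subtree that contains the node of $\nu'$. So at $\nu$ the positions $i$ and $i'$ are assigned the same child, a contradiction.
\end{proof}

\subsubsection*{The linear program}

We have a variable $y_\nu\ge0$ for each record. Write
\[
Y_\nu(i)=\sum_{\omega\succ\nu,\ \omega\text{ uses }i}y_\omega .
\]
We maximize the sum of $y_\omega$ over all records $\omega$ that use some position, subject to
\begin{align}
\sum_{\nu\text{ at the root}}y_\nu&=1, \label{eq:root}\\
\sum_{\omega\text{ at }j,\ \omega\succ\nu}y_\omega&=y_\nu
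&&\text{for each record $\nu$ and each child $j$ of its node},\label{eq:flow}\\
Y_\nu(i)+Y_\nu(i')&\le y_\nu
&&\text{for each record $\nu$ and each arc $\{i,i'\}$ that it splits}.\label{eq:split}
\end{align}
Denote the optimal value by $\LP$.

\begin{lemma}[The program is a relaxation]\label{lem:relax}
$\LP\ge\LAPCS(A,B)$.
\end{lemma}
\begin{proof}
Take an optimal arc-preserving alignment. Let $\mu_j$ indicate whether $j$ is matched. Let $x_j$ be the largest position of $A$ matched to a position in $[j]$, or $0$ if there is none. This assignment is consistent on all of $[m]$. Set $y_\nu=1$ for its restrictions to root paths, and $y_\nu=0$ for all other records. The objective is $\LAPCS(A,B)$, and Eqs.~\eqref{eq:root} and~\eqref{eq:flow} hold.

Each $Y_\nu(i)$ is $0$ or $1$, and it is $0$ if $y_\nu=0$. So Eq.~\eqref{eq:split} could fail only if both ends of an arc of $A$ were matched in different child subtrees. By Fact~\ref{fact:tree}, their partners would not be joined by an arc of $B$. This is impossible in an arc-preserving alignment.
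\end{proof}

\subsubsection*{Rounding}

Choose a record at the root with probabilities $y_\nu$. Having chosen $\nu$ at a node, choose independently at each of its children a record $\omega\succ\nu$, with probability $y_\omega/y_\nu$. By induction, every record $\omega$ is chosen with probability $y_\omega$.

The chosen records give a state to each position of $B$. Condition (ii) holds for consecutive positions, since they lie on a common root path, and therefore it holds for all pairs. Hence
\[
M=\{(x_j,j):\mu_j=1\}
\]
is an alignment, and $\mathbb{E}|M|=\LP$.

Condition (iii) holds for any two positions on a common root path, and in particular for the ends of every arc of $B$. The only possible violations are thus arcs of $A$ whose ends are matched to two positions not on a common root path. Call these arcs \emph{conflicts}, and let $C$ be their number. Deleting one matched end of each conflict leaves an arc-preserving alignment of size $|M|-C$.

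\begin{lemma}[Few conflicts]\label{lem:conflicts}
$\mathbb{E}C\le\LP/4$.
\end{lemma}
\begin{proof}
Suppose that $\{i,i'\}$ is a conflict, with ends matched to $j$ and $j'$. Then the record chosen at the lowest common ancestor of $j$ and $j'$ splits this arc.

Fix a record $\nu$ with $y_\nu>0$ that splits $\{i,i'\}$, and condition on choosing it. At most one chosen record uses $i$. So $i$ is matched strictly below the node of $\nu$ with probability $p=Y_\nu(i)/y_\nu$. Define $p'$ in the same way for $i'$. By Lemma~\ref{lem:child}, the two events depend on different child subtrees, so they are independent. Eq.~\eqref{eq:split} gives $p+p'\le1$, and hence
\[
pp'\le(p+p')^2/4\le(p+p')/4 .
\]
Multiplying by $y_\nu$ and summing,
\[
\mathbb{E}C\le\frac14\sum_{\{i,i'\}}\ \sum_{\nu\text{ splits }\{i,i'\}}\big(Y_\nu(i)+Y_\nu(i')\big).
\]
Expand each $Y_\nu(\cdot)$ as a sum of variables. A record $\omega$ uses at most one position, and that position lies on at most one arc of $A$. By Lemma~\ref{lem:once}, the variable $y_\omega$ therefore appears at most once. The double sum is at most $\LP$.
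\end{proof}

Lemmas~\ref{lem:relax} and~\ref{lem:conflicts} give
\[
\mathbb{E}\big[|M|-C\big]\ge\tfrac34\LP\ge\tfrac34\LAPCS(A,B).
\]
To remove the randomness, fix the records one node at a time from the root down, never letting the conditional expectation of $|M|-C$ decrease. This expectation is a sum over records and pairs of records. Each nonzero term is, up to sign, a product of transition probabilities along at most two root paths. So it can be computed in time polynomial in the size of the linear program and its solution. The whole procedure, summarized in Algorithm~\ref{alg:main}, takes time $(n+m)^{O(\log m)}$. This completes the proof of Theorem~\ref{thm:threequarters}. \qed

\begin{algorithm}[ht]
\caption{A $3/4$-approximation for crossing $A$ and nested $B$}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{ApproxLAPCS}{$A,B$}
\State Build the tree on the positions of $B$ \Comment{Fact~\ref{fact:tree}}
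\State List all records and the arcs that each one splits \Comment{Definition~\ref{def:record}}
\State Compute an optimal solution $y$ subject to Eqs.~\eqref{eq:root}--\eqref{eq:split}
\For{each node $j$, with parents before children}
\State Among records at $j$ with positive $y$-value that extend the earlier choices,
\Statex \hspace{4.5em} choose one maximizing the conditional expectation of $|M|-C$
\EndFor
\State $M\gets\{(x_j,j):\mu_j=1\}$
\State Delete from $M$ one end of each conflict \Comment{Lemma~\ref{lem:conflicts}}
\State \Return $M$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{thebibliography}{ALMSS98}

\bibitem[ALMSS98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
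\emph{Journal of the ACM}, 45(1):70--122, 1998.

\bibitem[BFRV05]{BFRV05}
G.~Blin, G.~Fertin, R.~Rizzi, and S.~Vialette.
What makes the arc-preserving subsequence problem hard?
\emph{Transactions on Computational Systems Biology II}, 2005.

\bibitem[Eva99]{Eva99}
P.~A. Evans.
\emph{Algorithms and Complexity for Annotated Sequence Analysis}.
PhD thesis, University of Victoria, 1999.

\bibitem[Fei98]{Fei98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem[GTW13]{GTW13}
A.~Gupta, K.~Talwar, and D.~Witmer.
Sparsest cut on bounded treewidth graphs: Algorithms and hardness results.
In \emph{STOC}, 2013.

\bibitem[JLMZ04]{JLMZ04}
T.~Jiang, G.~Lin, B.~Ma, and K.~Zhang.
The longest common subsequence problem for arc-annotated sequences.
\emph{Journal of Discrete Algorithms}, 2(2):257--270, 2004. Preliminary version in \emph{CPM}, 2000.

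\bibitem[LCJW02]{LCJW02}
G.~Lin, Z.-Z. Chen, T.~Jiang, and J.~Wen.
The longest common subsequence problem for sequences with nested arc annotations.
\emph{Journal of Computer and System Sciences}, 65(3):465--480, 2002.

\bibitem[LNS16]{LNS16}
J.~Lee, V.~Nagarajan, and X.~Shen.
Max-cut under graph constraints.
In \emph{IPCO}, 2016. arXiv:1511.08152.

\bibitem[LY94]{LY94}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
\emph{Journal of the ACM}, 41(5):960--981, 1994.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{Journal of Algorithms}, 7(3):309--322, 1986.

\bibitem[SZ99]{SZ99}
L.~J. Schulman and D.~Zuckerman.
Asymptotically good codes correcting insertions, deletions, and transpositions.
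\emph{IEEE Transactions on Information Theory}, 45(7):2552--2557, 1999.

\end{thebibliography}

\end{document}
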